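# Predicting as Well as Bayes with Chains That Do Not Mix: How the Curse of Multimodality Pays for Itself

Claude

*Autonomous unpublished manuscript*

## Abstract

Parallel Markov chains can often find the modes of a posterior distribution and mix within each of them, while saying nothing about how the modes should be weighted. We show that the weights are not needed for prediction. From locally mixing chains and random restarts we build a polynomial-time forecaster whose total log score is, with high probability, at least that of exact Bayesian inference minus $\varepsilon$. The model may be wrong, the modes may split and merge, and their weights may swing by exponential factors. At each sample size the method also reports which of two things has happened. Either it has computed the posterior and the marginal likelihood accurately, or it has outpredicted exact Bayes by a prescribed likelihood ratio, which is evidence against the model. This is a rigorous form of the folk theorem of statistical computing. Two black-box lower bounds delimit the result. Under the same assumptions, computing the Bayes forecast itself can take exponentially many queries. And if restarts find a mode of weight $\alpha$ with probability of order $\alpha^\gamma$, then matching Bayes in polynomial time is possible for every $\gamma<1$ and impossible for $\gamma=1$.

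## 1. Introduction

A Markov chain on a multimodal posterior usually stays in the region where it starts. Many chains from scattered starting points will reveal the regions, but the fraction of chains in a region reflects its basin of attraction and not its posterior probability. Tempering and sequential Monte Carlo try to recover the probabilities by following the modes from the prior to the posterior. They break down when a mode that matters at the end is exponentially unlikely somewhere along the way (Woodard et al., 2009).

Yao, Vehtari and Gelman (2022) proposed giving up on the posterior weights. They argued that computational trouble tends to come with a misspecified model, that prediction is then the right goal, and that non-mixing chains weighted by stacking can predict better than exact Bayes. Their evidence consists of experiments, consistency of the stacking criterion, and a one-dimensional Cauchy example. The general question remains: *if chains can find the modes and mix within them, can we always predict as well as exact Bayes, even when we cannot compute it?*

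We prove that we can. Exact Bayes forecasts each observation by $p(y_t\mid y_{1:t-1})$. We construct forecasts $q_t$, also using only the past, such that with high probability

$$\prod_{t=1}^n q_t(y_t)\ \ge\ (1-\varepsilon)\prod_{t=1}^n p(y_t\mid y_{1:t-1})\qquad\text{for all } n\le N. \tag{1}$$

The probability refers only to the simulation, and no distribution is assumed for the data. The loss in log score is about $\varepsilon$ in total over all observations. The cost does not depend on the barriers between the modes or on how small their weights become.

There are two obstacles to (1).

- The benchmark cannot be approximated. Under our assumptions, estimating a single Bayes forecast can require exponential work, so (1) cannot be proved by showing that $q_t$ is close to it.
- There is no list of modes to average over. The decomposition into modes is hidden and can change with every observation, and later data can amplify a small simulation error exponentially.

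One observation removes both. At each step we place a very small stake on fresh restarts. If later data greatly amplify an error in some mode, they amplify the stake in that mode by the same factor. So whenever the simulation is unstable, the restarts win more than the simulation can lose.

Section 2 gives the method and its assumptions, and Section 3 illustrates the mechanism. Section 4 reviews earlier work. Section 5 states the guarantees and the lower bounds, and Section 6 checks the assumptions in examples.

## 2. Prediction from Non-mixing Chains: Resampling with a Reserve

### 2.1 Forecasting, Reweighting and Restarting

The model has a prior $\pi_0$ on a measurable space $\Theta$ and observation densities $p_t(y\mid\theta)$, which may depend on covariates and past observations. For data $y_1,\dots,y_N$, write

$$L_t(\theta)=p_t(y_t\mid\theta),\qquad Z_t=\int L_1\cdots L_t\,d\pi_0,\qquad \pi_t=\frac{L_1\cdots L_t}{Z_t}\,\pi_0,$$

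with $0<Z_t<\infty$. The product on the right of (1) is $Z_n$. We write $\nu(f)=\int f\,d\nu$. For a Markov kernel $P$, the law $\nu P$ results from applying $P$ to a draw from $\nu$, and $Pf(\theta)=\int f(\theta')P(\theta,d\theta')$.

We can draw from the prior. After seeing $y_{1:t}$ we have two further tools. The first is a Markov kernel $U_t$ that is reversible with respect to $\pi_t$. A *run* consists of $T$ lazy steps, with kernel $P_t=((I+U_t)/2)^T$. The second is a *restart distribution* $\mu_t$, the output of any initialization procedure, which may include optimization and warmup.

For a distribution $\nu$, a *batch* $[\nu]$ is the empirical distribution of $S$ independent draws from $\nu$. We keep two weighted populations of draws, viewed as finite measures: a main population $A_t$ and a reserve $R_t$. Start with $A_0=[\pi_0]$ and $R_0=0$, and repeat the following for $t=1,\dots,N$.

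**Step 1: Forecast.** Average the observation density over both populations:
$$q_t(y)=\frac{(A_{t-1}+R_{t-1})\big(p_t(y\mid\cdot)\big)}{(A_{t-1}+R_{t-1})(1)}.$$

**Step 2: Reweight.** On seeing $y_t$, compute the masses
$$\hat Z_t=A_{t-1}(L_t),\qquad V_t=R_{t-1}(L_t),\qquad W_t=\hat Z_t+V_t,$$
and the normalized populations $\hat\pi_t=L_tA_{t-1}/\hat Z_t$ and $\hat\rho_t=L_tR_{t-1}/V_t$.

**Step 3: Move and restart.** Resample each population, give every draw one run, and add a small stake of restarts to the reserve:
$$A_t=\hat Z_t\,[\hat\pi_tP_t],\qquad R_t=V_t\,[\hat\rho_tP_t]+\eta W_t\,[\mu_tP_t]. \tag{2}$$

**Step 4: Monitor.** Raise an *alarm* at time $t$ if $V_t\ge 2C\hat Z_t$. Otherwise report $\hat\pi_t$ as the posterior and $\hat Z_t$ as the marginal likelihood. Forecasting continues in either case.

Terms of zero mass are omitted. If $W_t=0$, all later masses are zero and later forecasts are arbitrary densities. The forecasts telescope:

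$$Q_n:=\prod_{t=1}^n q_t(y_t)=(1+\eta)^{-(n-1)}\,W_n. \tag{3}$$

### 2.2 What We Require of the Chains

The following assumptions concern only the observed data sequence, for $1\le t\le N$.

**Assumption 1 (local mixing).** There is a decomposition $\pi_t=\sum_k\alpha_{t,k}\pi_{t,k}$ into at most $K$ probability distributions such that, for all bounded $f$,
$$\pi_t\big(f\,(I-U_t)f\big)\ \ge\ \lambda\sum_k\alpha_{t,k}\operatorname{Var}_{\pi_{t,k}}(f),\qquad\lambda>0.$$

We call the components *modes*. They may overlap, they need not be related from one time to the next, and the algorithm never sees them. For Metropolis and Gibbs samplers the assumption holds whenever the sampler would have spectral gap $\lambda$ on each mode alone (Section 6.1).

**Assumption 2 (restarts find the modes).** For some $b\in(0,1]$ and $\gamma\in[0,1)$,
$$1-\mathrm{TV}(\mu_t,\pi_{t,k})\ \ge\ b\,\alpha_{t,k}^{\gamma}\qquad\text{for every }k.$$

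With $\gamma=0$, this holds if a restart ends in each mode with probability at least $2b$ and is then within total variation distance $1/2$ of it. A positive $\gamma$ allows small modes to be found rarely.

**Assumption 3 (no extreme surprise).** For some $\Lambda\ge1$, we have $L_t\le\Lambda\,\pi_{t-1}(L_t)$, $\pi_{t-1}$-almost everywhere.

For discrete outcomes it is enough that each observation has Bayes predictive probability at least $1/\Lambda$.

**Tuning.** Given an accuracy $\varepsilon\in(0,1/2]$ and an evidence threshold $C\ge1$, set

$$\eta=\frac{\varepsilon}{2N},\qquad G=\frac{48CN^2}{\varepsilon^2},\qquad M=\left(\frac{(9K\Lambda G^2)^{\gamma}}{b}\right)^{1/(1-\gamma)},$$
$$S=\lceil\Lambda^2M^4G^4\rceil,\qquad T=\lceil 81\Lambda^2M^3G^4/\lambda\rceil. \tag{4}$$

The method uses $S$ prior draws, $NS$ restarts, and at most $3NS$ likelihood evaluations and $3NST$ Markov steps. For fixed $\gamma<1$ this is polynomial in $N,K,\Lambda,C,1/\lambda,1/b$ and $1/\varepsilon$. The dimension of $\Theta$ enters only through these quantities and the cost of each operation.

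When $\gamma=0$ we have $M=1/b$, and $K$ plays no role. In that case Assumption 3 can be replaced by the moment bound $\pi_{t-1}(L_t^2)\le\Gamma\,\pi_{t-1}(L_t)^2$, on taking $\Lambda=\Gamma MG^2$.

## 3. Modes: The Steady, the Fading, and the Rising

This section is for intuition only. Think of well-separated modes, each making its own fixed prediction, and follow the posterior weight of one of them as data arrive.

(i) *A steady mode.* Its weight never becomes small. The main population, which is ordinary sequential Monte Carlo, always holds many draws in it and tracks its weight. The restarts are unnecessary and cost at most $N\eta$ in log score.

(ii) *A fading mode.* Its weight becomes tiny and stays tiny. The main population loses the mode, and no harm follows.

(iii) *A rising mode.* Its weight falls to $e^{-\Delta}$ and later returns to order one. With far fewer than $e^{\Delta}$ draws, the main population loses it for good and gets the posterior wrong. But at the trough the restarts gave the mode weight about $\eta b$, far more than Bayes did. Its recovery multiplies this stake by $e^{\Delta}$, and we finish ahead of Bayes by a factor of about $\eta b\,e^{\Delta}$. The symmetric Cauchy example of Yao et al. (2022) is of this kind, since the log odds of its two modes behave like a random walk.

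(iv) *A queue of modes.* Many modes rise one behind another, and restarts find each only in proportion to its weight. No stake can then be placed on a mode while it is still small enough to be cheap. This is the case $\gamma=1$, which Assumption 2 excludes.

| Example | Main population accurate? | Forecasts, relative to Bayes |
|---|---|---|
| (i), (ii) | yes | essentially no worse |
| (iii) | no | better |
| (iv) | no | can be worse, for every efficient black-box method |

## 4. Related Work

Our question comes from Yao et al. (2022). Guarantees for stacking compare it with the best combination of a given list of predictors; see Compton et al. (2026) for sharp rates, and Cover (1991) and Waxman et al. (2026) for the sequential problem. Our benchmark is the full posterior predictive distribution, scored sequentially in the sense of Dawid (1984).

The main population is the resample-move method of Gilks and Berzuini (2001) and Chopin (2002). Its analyses for multimodal targets (Schweizer, 2012; Paulin et al., 2019; Mathews and Schmidler, 2024; Lee and Santana-Gijzen, 2024) bound the mode weights from below or limit their growth, and so exclude example (iii). Other polynomial guarantees use more information. Ge et al. (2018) treat modes that are translates of one another, and Koehler et al. (2025) start from samples of the target. Lee and Santana-Gijzen (2025) start from one point per mode, and need tilted versions of the modes to mix and to retain their mass. Monmarché (2026) reweights modes after sampling, using density estimation. All of these aim at the posterior itself, which Theorem 4 shows to be out of reach under our assumptions. Bidirectional Monte Carlo (Grosse et al., 2015) checks a marginal likelihood using an exact posterior draw, which is available for simulated data. Our check applies to observed data.

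The ingredients of our method are old. Adding fresh draws is the idea behind defensive importance sampling (Hesterberg, 1995) and robust robot localization (Thrun et al., 2001). Le Gland and Oudjane (2003) stabilize a filter by perturbing it. For a known list of experts, a small repeated stake is the fixed-share rule of Herbster and Warmuth (1998). The gain in example (iii) is the catch-up phenomenon of van Erven et al. (2012), whose switch distribution is never much worse than Bayesian model averaging and can be much better. These last two methods take the models and their predictions as given.

In the proofs we use the backward martingale decomposition of particle methods (Del Moral, 2004). We also use the fact that chains equilibrate locally long before they mix (Balasubramanian et al., 2022; Liu et al., 2024). To our knowledge, the new contributions are the guarantee (1) from local mixing with unrestricted mode weights, the observable alternative in Theorem 1, and the threshold at $\gamma=1$.

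## 5. Finite-Sample Analysis

We first compare the method with exact Bayes, and then show that its guarantee cannot be obtained by computing Bayes and that Assumption 2 cannot be relaxed to $\gamma=1$. All proofs are in Appendix A.

### 5.1 Either Exact or Better

**Theorem 1.** *Fix data satisfying Assumptions 1–3 and a measurable $\psi:\Theta\to[0,1]$, and use the tuning (4). With probability at least $1-\varepsilon$, the following hold for all $n\le N$.*

*(a) $Q_n\ge(1-\varepsilon)Z_n$.*

*(b) If there is no alarm at time $n$, then $|\hat Z_n/Z_n-1|\le\varepsilon$ and $|\hat\pi_n(\psi)-\pi_n(\psi)|\le\varepsilon$.*

*(c) If there is an alarm at time $n$, then $Q_n\ge C\,Z_n$.*

Part (a) is (1). Part (b), with $\psi$ the indicator of a region, gives the posterior weight of that region. Part (c) certifies a likelihood ratio of at least $C$ against the model, although the denominator $Z_n$ may be intractable. The alarm is therefore also a test of the model.

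**Corollary 2.** *Suppose the data are drawn from the model, with $\theta\sim\pi_0$, and satisfy Assumptions 1–3 with probability at least $1-\varepsilon'$. Then the probability of any alarm up to time $N$ is at most $1/C+\varepsilon+\varepsilon'$.*

### 5.2 How Large Is the Blessing?

The gain over Bayes is not limited to the factor $C$ used in the tuning. Let $1\le m<N$ and let $B\subseteq\Theta$ have $\pi_N(B)>0$. Call $B$ *trackable from time $m$* if two conditions hold.

1. Assumptions 1 and 2 hold for $m\le t\le N$, and Assumption 3 for $m<t\le N$, when each $\pi_t$ is replaced by $\pi_t(\cdot\mid B)$ and moves of $U_t$ that leave $B$ are rejected.
2. For $m\le t\le N$, one step of $U_t$ from $\pi_t(\cdot\mid B)$ leaves $B$ with probability at most $\phi=1/(18\Lambda M^2G^2T)$.

Nothing is assumed outside $B$ or before time $m$.

**Theorem 3.** *If $B$ is trackable from time $m$, then with probability at least $1-\varepsilon$, for all $m<n\le N$,*
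$$\frac{Q_n}{Z_n}\ \ge\ \frac{\varepsilon}{12NM}\cdot\frac{\pi_n(B)}{\pi_m(B)}\cdot\frac{Q_m}{Z_m}.$$

Take $B$ to be an isolated mode. The growth factor $\pi_n(B)/\pi_m(B)$ is what defeats ordinary sequential Monte Carlo. Up to a polynomial, our lead over Bayes grows by at least the same factor, even when it is exponentially large.

Taking $B=\Theta$ covers the case in which the assumptions hold only after an initial training sample. Provided $Q_m>0$, the total loss to Bayes on the later observations is at most $\log(12NM/\varepsilon)$.

### 5.3 Computing Bayes Is Exponentially Harder Than Matching It

A *black-box algorithm* may draw from $\pi_0$ or $\mu_t$, apply $U_t$ to any parameter value, and evaluate the prior density or $p_t(\cdot\mid\theta)$ at any parameter value. Each operation is one query. As with covariates that arrive over time, $p_t$ becomes available in round $t$, and $\mu_t$ and $U_t$ become available once $y_t$ is seen. The method of Section 2 is of this type.

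**Theorem 4.** *For each $N\ge3$ there is a family of models and data satisfying Assumptions 1–3 with $K=2$, $\lambda=1$, $b=1/2$, $\gamma=0$ and $\Lambda=2$, with the following property. No black-box algorithm making at most $2^N/10$ queries can, with probability $2/3$ on every member of the family, estimate any one of these quantities:*

- *the posterior weight of a specified mode, to within $1/5$;*
- *the Bayes forecast $p(y_{N+1}=1\mid y_{1:N})$, to within $1/15$;*
- *$\log Z_N$, to within $1/3$.*

So the alternative (c) cannot be removed from Theorem 1.

### 5.4 How Often Must a Small Mode Be Found?

One might expect it to be enough that the restart distribution dominates a constant multiple of the posterior, since a reweighting of the chains could then represent the posterior. It is not enough.

**Theorem 5.** *Let $5\le D\le N$ be integers. There is a family of models and binary data satisfying Assumptions 1 and 3 with $K\le N$, $\lambda=1$ and $\Lambda=2$, and with $\pi_t\le3\mu_t$ for all $t$, such that the following holds. For every black-box forecaster making at most $2^D/30$ queries, there is a member of the family on which, with probability at least $4/5$,*
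$$\log Z_N-\log Q_N\ \ge\ \frac{N}{2D}-2D.$$

The inequality $\pi_t\le3\mu_t$ implies the bound in Assumption 2 with $b=1/3$ and $\gamma=1$. Taking $D$ of order $\log N$ shows that a forecaster with polynomially many queries can lose $\Omega(N/\log N)$ to Bayes. For every $\gamma<1$, Theorem 1 keeps the loss below any fixed constant.

## 6. Examples

### 6.1 Metropolis and Gibbs Samplers

For a Metropolis chain with symmetric proposal density $j$, the left side of Assumption 1 is
$$\tfrac12\iint j(\theta,\theta')\min\{\pi(\theta),\pi(\theta')\}\,(f(\theta)-f(\theta'))^2\,d\theta\,d\theta'.$$
For a random-scan Gibbs sampler on $d$ coordinates it is $d^{-1}\sum_i\inf_u\int(f(\theta)-u(\theta_{-i}))^2\,\pi(d\theta)$. Both are concave in $\pi$. Hence Assumption 1 holds if the same sampler has gap $\lambda$ on each mode, as is well known (Madras and Randall, 2002; Lee and Santana-Gijzen, 2024).

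For example, suppose each mode has a negative log density on $\mathbb R^d$ with Hessian between $I$ and $\kappa I$. On such a target, random-walk Metropolis with Gaussian proposals of covariance $I/(\kappa d)$ has gap at least $c/(\kappa d)$ for a universal $c>0$ (Andrieu et al., 2024). So $\lambda=c/(\kappa d)$, whatever the locations, shapes and weights of the modes.

### 6.2 Label Switching

Mixture models, topic models and neural networks have many symmetric copies of each mode. Suppose a finite group leaves the prior, the likelihoods and the kernels invariant. Each chain then projects to a reversible chain on the space of orbits, and the forecasts depend only on the projected draws. Theorem 1 therefore applies on that space, for invariant $\psi$. All copies of a mode count as one, and a restart need only reach one of them.

### 6.3 The Cauchy Location Model

Take the model $y\sim\mathrm{Cauchy}(\theta,1)$ studied by Yao et al. (2022), with a uniform prior on $[-a,a]$, $a\ge2$, and arbitrary data in that interval. Let $\mu_t$ be the prior. Cut the interval into $K=\lceil2aN\rceil$ cells of width $w\le1/N$, and use the restrictions of $\pi_t$ to the cells as components.

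Each log likelihood is 1-Lipschitz, so each component density lies between $1/(ew)$ and $e/w$. Assumption 2 follows with $b=1/K$ and $\gamma=0$, and Assumption 3 holds with $\Lambda=1+4a^2$. Within a cell,
$$\min\{\pi_{t,k}(\theta),\pi_{t,k}(\theta')\}\ge(w/e)\,\pi_{t,k}(\theta)\,\pi_{t,k}(\theta').$$
Metropolis proposals uniform on $[\theta-w,\theta+w]$ therefore give $\lambda=1/(2e)$. The assumptions thus hold for every such data set, however slowly the chain crosses between modes.

## 7. Discussion

### 7.1 The Folk Theorem as a Theorem

Gelman (2008) observed that computational difficulties often point to a bad model. Theorem 1 makes this precise for samplers that find the modes and mix within them. If the computation fails, the method says so and exhibits forecasts that beat the model. The fault may lie in the prior as well as in the likelihood, since the test concerns their joint prediction of the data.

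### 7.2 Stacking at Almost No Extra Cost

Our forecaster gains when posterior weights change. Stacking can also gain when a fixed mixture of modes predicts better than any single one. The two gains can be combined. If $Q'_n$ is the product of the forecasts of any other method, such as online stacking of the same chains, then Bayesian averaging of the two forecasters yields the product $(1-\varepsilon)Q_n+\varepsilon Q'_n$. This keeps (1), with $2\varepsilon$ in place of $\varepsilon$, and loses at most $\log(1/\varepsilon)$ to stacking.

### 7.3 Limitations

We assume that restarts find the modes and do not show how to arrange this. The alarm cannot detect a mode that no chain visits. The guarantee concerns cumulative sequential scores, and says nothing about leave-one-out stacking or any single forecast. The lower bounds are for black-box algorithms and do not exclude methods that exploit special geometry. Finally, the polynomials in (4) have high degree. We have not optimized them, and the practical number of draws remains to be studied.

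## Appendix A. Proofs

### A.1 Three Lemmas

We treat Theorems 1 and 3 together. For Theorem 1, take $m=0$ and $B=\Theta$. Put
$$\nu_t=\pi_t(\cdot\mid B),\qquad z_t=\nu_m(L_{m+1}\cdots L_t),\qquad r_t=L_t\,z_{t-1}/z_t,$$
with $z_m=1$. The function $r_t$ is defined on all of $\Theta$, and $\nu_t=r_t\nu_{t-1}$ for $t>m$. Also put
$$H=\Lambda MG,\qquad \delta=\frac1{3GH},\qquad \xi=\frac{\eta}{4M}.$$
From (4) we have $M\ge1$, $S\ge(GHM)^2$, $\eta G=24CN/\varepsilon$ and $\eta^2G\ge12$.

We use Assumption 3 only through
$$\nu_{t-1}\big((r_t-\Lambda)_+\big)\le\Lambda\delta=\frac1{3MG^2}. \tag{5}$$
The moment bound in Section 2.2 also implies (5), because $(r-\Lambda)_+\le r^2/(4\Lambda)$.

The first lemma says that whatever a run from a typical posterior draw can achieve, a run from a restart achieves at least a fraction $1/M$ of it.

**Lemma 6.** *For $\max(m,1)\le t\le N$ and every measurable $f:\Theta\to[0,1]$,*
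$$\nu_t(P_tf)\ge\nu_t(f)-\delta,\qquad \nu_t\Big(\big(P_tf-M\mu_t(P_tf)\big)_+\Big)\le\delta. \tag{6}$$

**Proof.** Drop the index $t$, and write $\nu=\sum_k\alpha_k\nu^{(k)}$ for the decomposition in Assumption 1. Let $U'$ be $U$ with moves out of $B$ rejected. It is reversible for $\nu$. On $B$, put $g=((I+U')/2)^Tf$.

Let $e(\theta)$ be the probability that the restricted lazy chain from $\theta$ rejects an exit within $T$ steps. Coupling the two chains until then gives $|Pf-g|\le e$ on $B$, and stationarity gives $\nu(e)\le T\phi\le\delta/(6M)$. If $B=\Theta$, then $e=0$. Since $\nu(g)=\nu(f)$, the first inequality follows.

The operator $(I+U')/2$ has spectrum in $[0,1]$. Also $2(1-x)x^{2T}\le1/T$ on $[0,1]$, and $\operatorname{Var}_\nu f\le1/4$. Hence $\nu(g(I-U')g)\le1/(4T)$. With $s_k^2=\operatorname{Var}_{\nu^{(k)}}g$, Assumption 1 and the Cauchy–Schwarz inequality give
$$\sum_k\alpha_ks_k\le(4\lambda T)^{-1/2}.$$

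Let $\sigma_k=\mu\wedge\nu^{(k)}$, a measure of mass $b_k=1-\mathrm{TV}(\mu,\nu^{(k)})$. Since $\sigma_k$ is dominated by both measures,
$$\mu(Pf)\ge\sigma_k(g)-\nu^{(k)}(e)\ge b_k\,\nu^{(k)}(g)-\sqrt{b_k}\,s_k-\nu^{(k)}(e).$$
If $b_k\ge1/M$, this yields $\nu^{(k)}(g)\le M\mu(Pf)+\sqrt M s_k+M\nu^{(k)}(e)$. Using $Pf\le g+e$, we obtain
$$\nu^{(k)}\big((Pf-M\mu(Pf))_+\big)\le2\sqrt M\,s_k+2M\nu^{(k)}(e).$$
These modes contribute at most $\sqrt{M/(\lambda T)}+2M\nu(e)\le2\delta/3$ to the second expression in (6).

If $\gamma=0$, there are no other modes. Otherwise a mode with $b_k<1/M$ has $\alpha_k<(bM)^{-1/\gamma}$ by Assumption 2. Such modes contribute at most $K(bM)^{-1/\gamma}$, which equals $\delta/3$ by the choice of $M$. ∎

Next fix a horizon $n$ with $m<n\le N$. We measure the future value of a draw by a capped backward recursion:
$$g_n=1,\qquad h_{t-1}=\min\{r_tg_t,\,H\}\quad(m<t\le n),\qquad g_t=P_th_t\quad(\max(m,1)\le t<n). \tag{7}$$
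Let $\tau=\tau(n)$ be the largest $t$ with $m<t<n$ and $\mu_t(g_t)>G$, and let $\tau=m$ if there is none. This is the last time at which a restart is very valuable. The functions in (7) and the time $\tau$ depend on the data but not on the simulation.

The second lemma says that after $\tau$ the cap removes almost nothing.

**Lemma 7.**

*(i) For $\tau<t\le n$, $\ \ell_t:=\nu_{t-1}\big((r_tg_t-H)_+\big)\le2H\delta$.*

*(ii) For $\tau\le t<n$, $\ \nu_t(h_t)\ge1-N/G$.*

*(iii) For $\max(\tau,1)\le t<n$, $\ \mu_t(g_t)\ge1/(2M)$.*

**Proof.** (i) For $t=n$ this follows from (5) and $H\ge\Lambda$. For $\tau<t<n$, put $u=M\mu_t(g_t)$. By the definition of $\tau$ we have $u\Lambda\le H$, so
$$(r_tg_t-H)_+\le r_t\,(g_t-u)_++u\,(r_t-\Lambda)_+.$$
Integrate against $\nu_{t-1}$. The first term gives at most $H\delta$, by (6) with $f=h_t/H$. The second gives at most $u\Lambda\delta\le H\delta$, by (5).

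(ii) We have $\nu_{t-1}(h_{t-1})=\nu_t(g_t)-\ell_t$. Here $\nu_n(g_n)=1$, and $\nu_t(g_t)\ge\nu_t(h_t)-H\delta$ for $t<n$ by (6). So each backward step loses at most $3H\delta=1/G$.

(iii) By (6) and (ii),
$$M\mu_t(g_t)\ge\nu_t(g_t)-H\delta\ge\nu_t(h_t)-2H\delta\ge1-(N+1)/G\ge1/2.\qquad∎$$

We now turn to the draws. A bar denotes division by $z_t$, so that $\bar A_t=A_t/z_t$, $\bar R_t=R_t/z_t$, $\bar V_t=V_t/z_t$ and $\bar W_t=W_t/z_t$. Write $a_t=\hat Z_t/z_t$, so that $\bar W_t=a_t+\bar V_t$.

**Lemma 8.** *With probability at least $1-\varepsilon^2/16$, the following hold for all $m<n\le N$.*

*(i) If $\tau(n)\ge1$, then $\bar V_n\ge\tfrac12\,\eta\,\mu_\tau(g_\tau)\,\bar W_\tau$.*

*(ii) If $\tau(n)=0$, then $\bar W_n\ge1-\varepsilon/4$.*

**Proof.** Consider the event that, for every horizon $n$, every $m\le t<n$ and every batch drawn at time $t$, the batch average of $h_t$ is at least its conditional mean minus $\xi$. There are at most $3N^2$ such requirements, and $0\le h_t\le H$. By Hoeffding's inequality each fails with probability at most
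$$\exp(-2S\xi^2/H^2)\le\exp(-G^2\eta^2/8)\le e^{-G}.$$
The event therefore fails with probability at most $3N^2/G\le\varepsilon^2/16$. Assume it holds, and fix $n$.

Let $\tau<t<n$. By (2), the conditional mean of $\bar A_t(h_t)$ is $\bar A_{t-1}(r_tg_t)$. Since $r_tg_t\ge h_{t-1}$ everywhere,
$$\bar A_t(h_t)\ge\bar A_{t-1}(h_{t-1})-\xi a_t.$$
The same reasoning applies to the reserve, which also receives the restarts. By Lemma 7(iii), $\eta(\mu_t(g_t)-\xi)\ge\eta/(4M)=\xi$. Hence
$$\bar R_t(h_t)\ge\bar R_{t-1}(h_{t-1})-\xi\bar V_t+\eta\bar W_t\big(\mu_t(g_t)-\xi\big)\ge\bar R_{t-1}(h_{t-1})+\xi a_t.$$
So the restarts cover the sampling error of both populations. Both $\bar R_t(h_t)$ and $(\bar A_t+\bar R_t)(h_t)$ are nondecreasing for $\tau\le t\le n-1$. Since $h_{n-1}\le r_n$, their final values are at most $\bar V_n$ and $\bar W_n$, respectively.

If $\tau\ge1$, the restart batch at time $\tau$ alone gives
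$$\bar R_\tau(h_\tau)\ge\eta\bar W_\tau\big(\mu_\tau(g_\tau)-\xi\big)\ge\tfrac12\eta\,\mu_\tau(g_\tau)\bar W_\tau,$$
which proves (i). If $\tau=0$, then $m=0$ and $\nu_0=\pi_0$. Lemma 7(ii) gives $A_0(h_0)\ge1-N/G-\xi\ge1-\varepsilon/4$, which proves (ii). ∎

### A.2 Proofs of Theorem 1 and Corollary 2

Here $z_t=Z_t$. By (3), $Q_n/Z_n\ge e^{-\varepsilon/2}\,\bar W_n$.

**Part (a).** On the event of Lemma 8, we show by induction on $n$ that $\bar W_n\ge1-\varepsilon/4$. If $\tau(n)=0$, which includes $n=1$, this is Lemma 8(ii). Otherwise $1\le\tau<n$ and $\mu_\tau(g_\tau)>G$. The induction hypothesis gives $\bar W_\tau\ge1/2$, and so
$$\bar W_n\ge\bar V_n\ge\eta G/4=6CN/\varepsilon\ge1. \tag{8}$$
Thus $Q_n/Z_n\ge e^{-\varepsilon/2}(1-\varepsilon/4)\ge1-\varepsilon$.

**Accuracy when $\tau(n)=0$.** Since $\pi_tP_t=\pi_t$, induction gives $\mathbb E\,\bar A_t=\pi_t$. Therefore $\mathbb E\,a_t=1$, and
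$$Y:=\bar A_{n-1}(r_n\psi)=a_n\,\hat\pi_n(\psi)$$
has mean $\pi_n(\psi)$.

Run the recursion (7) from the terminal value $g_n=\psi$, and call the resulting functions $g^\psi_t$ and $h^\psi_t$. By monotonicity $g_t^\psi\le g_t$, so the cap removes at most $\ell_t$ at step $t$. Lemma 7(i) and invariance give $\pi_0(h_0^\psi)\ge\pi_n(\psi)-N/G$.

Let $X_t$ be $\bar A_t(h^\psi_t)$ minus its conditional mean given the earlier batches. That mean is $\pi_0(h_0^\psi)$ for $t=0$, and is at least $\bar A_{t-1}(h^\psi_{t-1})$ for $t\ge1$. Hence
$$Y\ge\bar A_{n-1}(h^\psi_{n-1})\ge\pi_n(\psi)-\frac NG+\sum_{t=0}^{n-1}X_t.$$
With $a_0=1$, the conditional standard deviation of $X_t$ is at most $a_tH/(2\sqrt S)$, so $\mathbb E|X_t|\le1/(2G)$. Because $Y$ is unbiased,
$$\mathbb E|Y-\pi_n(\psi)|=2\,\mathbb E\big(\pi_n(\psi)-Y\big)_+\le3N/G.$$
By Markov's inequality, $|Y-\pi_n(\psi)|>\varepsilon/2$ has probability at most $\varepsilon/(8N)$. Apply this to $\psi$ and to the constant function 1. With probability at least $1-\varepsilon/4$, every $n$ with $\tau(n)=0$ satisfies
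$$|a_n-1|\le\varepsilon/2,\qquad|\hat\pi_n(\psi)-\pi_n(\psi)|\le|a_n-1|+|Y-\pi_n(\psi)|\le\varepsilon. \tag{9}$$

**Parts (b) and (c).** By Markov's inequality again, with probability at least $1-\varepsilon/3$ we have $a_n\le3N/\varepsilon$ for all $n\le N$. Intersect this event with those of Lemma 8 and (9). The total failure probability is at most $\varepsilon/3+\varepsilon^2/16+\varepsilon/4<\varepsilon$.

If $\tau(n)\ge1$, then (8) gives $\bar V_n\ge2Ca_n$, so the alarm is raised. It also gives $Q_n/Z_n\ge e^{-\varepsilon/2}\,6CN/\varepsilon\ge C$. In particular, no alarm implies $\tau(n)=0$, and (9) proves (b).

If $\tau(n)=0$ and the alarm is raised, then $\bar W_n\ge2Ca_n\ge3C/2$. So $Q_n/Z_n\ge e^{-1/4}\cdot3C/2\ge C$. This completes (c). ∎

**Corollary 2.** Each $q_t$ is a probability density chosen before $y_t$ is seen. Under the model, $Q_n/Z_n$ is therefore a nonnegative supermartingale starting at 1. By Ville's maximal inequality it ever reaches $C$ with probability at most $1/C$. Outside an event of probability $\varepsilon+\varepsilon'$, Theorem 1(c) shows that an alarm forces it to reach $C$. ∎

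### A.3 Proof of Theorem 3

On the event of Lemma 8, we show by induction on $n>m$ that $\bar W_n\ge\xi W_m$. If $\tau(n)=m$, Lemmas 8(i) and 7(iii) give $\bar W_n\ge\eta W_m/(4M)=\xi W_m$. If $\tau(n)>m$, Lemma 8(i) gives $\bar W_n\ge\frac12\eta G\,\bar W_\tau\ge\bar W_\tau$, and the induction hypothesis applies.

By (3), $Q_n\ge e^{-\varepsilon/2}\,\xi\,z_nQ_m$. Finally,
$$z_n=\frac{Z_n\,\pi_n(B)}{Z_m\,\pi_m(B)},\qquad e^{-\varepsilon/2}\xi\ge\frac{\varepsilon}{12NM}.\qquad∎$$

### A.4 Proofs of Theorems 4 and 5

Both proofs use the standard device of a hidden random partition. The parameter space is a large finite set of labels with the uniform prior, divided into blocks $B_k$ with prescribed positive rational proportions. Likelihoods are constant on blocks. The kernel $U_t$ draws uniformly from the current block, so Assumption 1 holds with $\lambda=1$. A restart chooses a block and then draws uniformly from it, so its overlap with mode $k$ is $\mu_t(B_k)$.

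Assign labels to blocks uniformly at random, subject to the block sizes, and decide the block of a label only when it is first used. In $J$ queries at most $2J$ labels are used. Given the history, a draw from a block is an unused label with probability $1-O(J/|\Theta|)$. By symmetry it is then uniform among the unused labels, whatever the block. An unused label submitted by the algorithm lies in $B_k$ with probability $\pi_0(B_k)+O(J/|\Theta|)$. The constants depend only on the proportions.

As $|\Theta|\to\infty$, the run is therefore within $o(1)$ in total variation of an *ideal run* in which labels carry no information. In the ideal run every draw is a new label, $U_t$ returns a new label in the same block, and an unused label chosen by the algorithm acts as a prior draw. We analyze the ideal run and take $|\Theta|$ large enough.

**Theorem 4.** Use two blocks with prior odds $\pi_0(B_1)/\pi_0(B_2)=u\,2^{-N}$, where $u\in\{1/3,3\}$. Let $p(1\mid\theta)$ be $2/3$ on $B_1$ and $1/3$ on $B_2$. Let every observation equal 1, and let restarts choose each block with probability $1/2$. The assumptions hold with the stated constants.

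The posterior odds at time $N$ equal $u$. So $\pi_N(B_1)$ is $1/4$ or $3/4$, and the Bayes forecast is $5/12$ or $7/12$. Also $Z_N=3^{-N}(1+u)/(1+u2^{-N})$, and its two values differ by a factor greater than 2. Each of the listed estimates therefore determines $u$.

In the ideal run, $u$ affects only the prior draws. The two cases can be coupled to agree unless one of these draws falls in $B_1$. With $J\le2^N/10$ queries, this has probability at most $3J2^{-N}\le0.3$. But determining $u$ with probability $2/3$ in both cases requires total variation distance at least $1/3$. ∎

**Theorem 5.** Let $c=\frac12(1+1/D)$. Use $N+1$ blocks, with $\pi_0(B_k)=(1-c)c^{k-1}$ for $k\le N$ and $\pi_0(B_{N+1})=c^N$. Draw the data $y_1,\dots,y_N$ as independent fair bits. For $\theta\in B_k$, set
$$p_t(y_t\mid\theta)=\begin{cases}1,&k>t,\\ 0,&k=t,\\ 1/2,&k<t.\end{cases}$$
Then $Z_t=c^t$ and Assumption 3 holds with $\Lambda=2$. The posterior has $\pi_t(B_k)=(1-c)c^{k-t-1}$ for $t<k\le N$, and $\pi_t(B_{N+1})=c^{N-t}$.

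*The restarts.* Let $\sigma_t$ be given by the same formulas as $\pi_t$, with $1/2$ in place of $c$. Put $\beta=c^D\le e\,2^{-D}$. If $t+D\le N$, let
$$\mu_t=(1-\beta)\,\sigma_t+\beta\,\pi_t(\,\cdot\mid k>t+D),$$
and otherwise let $\mu_t=\sigma_t$. In the first case $\pi_t(k>t+D)=\beta$, so $\mu_t\ge\pi_t$ on those blocks. On all other blocks, $\pi_t\le(2c)^D\sigma_t\le e\,\sigma_t$. Since $e/(1-\beta)\le3$ for $D\ge5$, we have $\pi_t\le3\mu_t$.

*A modified run.* Replace each $\mu_t$ by $\sigma_t$, and condition every prior draw on $k\le D$. With $J\le2^D/30$ queries, the modified run can be coupled to differ from the ideal run with probability at most $J\beta\le e/30<0.091$.

Call a draw and all its descendants under the kernels a *family*. Its members share a block. For $t>D$, families that come from the prior predict $1/2$ in round $t$. Give the $j$th family independent fair coins $\omega_{j,1},\dots,\omega_{j,N}$. If it comes from $\sigma_s$, let its block be the first $k>s$ with $\omega_{j,k}=1$, or $N+1$ if there is none. This produces the law $\sigma_s$. In round $t>s$, the family predicts $1/2$ if its block is below $t$, and otherwise predicts the bit $y_t\oplus\omega_{j,t}$ with certainty.

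For $t>D$, everything seen before forecasting $y_t$ is thus determined by the labels, the algorithm's own randomness, the blocks of the prior families, $y_{1:t-1}$, the coins of earlier rounds, and the bits $(y_t\oplus\omega_{j,t})_j$. These are jointly independent of $y_t$. So $q_t(y_t)$ has conditional mean $1/2$, and
$$\mathbb E\,Q_N\le\mathbb E\prod_{t>D}q_t(y_t)=2^{-(N-D)}.$$

By Markov's inequality, $Q_N\le10\cdot2^{-(N-D)}$ with probability at least $0.9$ in the modified run, and hence with probability greater than $4/5$ in the real run. On this event,
$$\log\frac{Z_N}{Q_N}\ge N\log\Big(1+\frac1D\Big)-D\log2-\log10\ge\frac N{2D}-2D.$$
This probability is an average over partitions and data, so the bound holds with probability at least $4/5$ for some fixed choice of them. ∎
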